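\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\title{A counting proof of stability in multidimensional Size Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\fr}{\vec\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{(\vec l,\vec b)}

\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{oss}{Remark}
\newtheorem{cor}{Corollary}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Cerri,
Frosini and Landi that multidimensional size functions reduce to
$1$-dimensional ones and are stable for the matching distance. The
original argument quotes the $1$-dimensional stability theorem, which
carries its difficulty. We prove that theorem by counting the blocks of a
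partition of a finite set in two ways, and the count exhibits the
matching. No interpolation, linear algebra or matching theorem is needed.
The result covers all continuous functions on compact, locally connected
Hausdorff spaces, with the original constants.
\end{abstract}

\section*{Introduction}

A descriptor used for comparing shapes should change little when the data
change little. In Size Theory a shape is a space $\M$ with a continuous
function $\fr:\M\to\R^k$, and two shapes are compared by the \emph{natural
pseudo-distance} $d$ (cf.\ \cite{FrMu}). Since $d$ is an infimum over
homeomorphisms, one looks for lower bounds that are easier to compute.
These come from \emph{size functions}, which count connected components of
lower level sets. For $k=1$ a size function is encoded by its
\emph{cornerpoints} (cf.\ \cite{FrLa}), which form what is now called the
persistence diagram in degree $0$.

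In \cite{CFL}, Cerri, Frosini and Landi showed that a $k$-dimensional size
function restricts to a $1$-dimensional one on each leaf of a foliation in
half-planes. They used this to define a distance $D_{match}$, and proved
that it is stable and satisfies $D_{match}\le d$. The change of variables
takes only a few lines. The substantial step is the inequality
\begin{equation}\label{scalar}
d_{match}(\ell_f,\ell_g)\le\max_{\M}|f-g|
\end{equation}
for the size functions of continuous $f,g:\M\to\R$. It is quoted from the
work of d'Amico, Frosini and Landi \cite{dAFL}. The later versions of the
theorem for persistent homology \cite{CDFFL,La} also rest on a
$1$-dimensional stability theorem.

The proofs of such theorems known to us follow two routes. The first joins
the two objects by a path and follows the cornerpoints along it
\cite{CEH,CEM,dAFL,CCGGO,ST,GM}. The second decomposes persistence modules
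into intervals and extracts a matching from their morphisms
\cite{BL,Bj,Moy}. The stability of the diagrams of merge trees is also
obtained from this algebraic theory \cite{MBW}.

We prove (\ref{scalar}) directly. Away from the diagonal, both size
functions are computed exactly by one finite subset of $\M$
(Lemma~\ref{sample}). We \emph{order} this set according to $f$ and
\emph{merge} it according to $g$. The cornerpoints of $f$ are indexed by
the points of the set, and those of $g$ by the mergers. Each merger causes
exactly one point to stop being the first of its block, and this
correspondence is the matching (Proposition~\ref{lists}).

We then obtain the main result of \cite{CFL} in full: the reduction
(Theorem~\ref{reduction}), the stability on each leaf
(Proposition~\ref{leaf}), the lower bound for $d$
(Theorem~\ref{lowbound}), and the fact that $D_{match}$ separates size
functions (Corollary~\ref{complete}). The change of variables and the
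passage from (\ref{scalar}) to $k$ dimensions are those of \cite{CFL},
proved again here. The simplification lies in the proof of (\ref{scalar}).
Its ingredients include the classical elder rule, and its closest
precedent is the separate treatment of births and deaths by Bauer and
Lesnick \cite{BL}. The only result we quote is a textbook fact about nested
compact connected sets.

\medskip\noindent
\textbf{Outline.} Section~\ref{Definitions} fixes the definitions, and
Section~\ref{Reduction} recalls the foliation. Inequality (\ref{scalar}) is
proved in Section~\ref{Matching}, and its multidimensional consequences in
Section~\ref{Lowb}. Section~\ref{Example} runs the construction on an
example. Section~\ref{Links} compares it with earlier proofs, and
Section~\ref{Conclusions} discusses its scope.

\section{Definition of size function and matching distance}
\label{Definitions}

All spaces $\M,\N$ are non-empty, compact, locally connected and Hausdorff.
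They need not be connected or metrizable. A \emph{size pair} $(\M,\fr)$
consists of such a space and a continuous function $\fr:\M\to\R^k$. We
write $\vec x\preceq\vec y$, respectively $\vec x\prec\vec y$, when
$x_i\le y_i$, respectively $x_i<y_i$, for all $i$. For homeomorphic $\M$
and $\N$ the natural pseudo-distance is
$$
d((\M,\fr),(\N,\vec\psi))=\inf_{\theta}\max_{P\in\M}
\|\fr(P)-\vec\psi(\theta(P))\|_\infty ,
$$
the infimum being over the homeomorphisms $\theta:\M\to\N$.

\begin{definition}
For $\vec x\prec\vec y$, the value $\ell_{\fr}(\vec x,\vec y)$ of the
\emph{size function} of $(\M,\fr)$ is the number of connected components
of $\{\fr\preceq\vec y\}$ that meet $\{\fr\preceq\vec x\}$.
\end{definition}

These numbers are finite, by Theorem~\ref{reduction} and
Lemma~\ref{sample} below. Now let $k=1$ and let $\ell$ be a size function.
For $\eta>0$ put
\begin{align*}
\mu_\eta(x,y)&=\ell(x+\eta,y-\eta)-\ell(x-\eta,y-\eta)\\
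&\qquad-\ell(x+\eta,y+\eta)+\ell(x-\eta,y+\eta)
&&\text{if }x+\eta<y-\eta,\\
\mu_\eta(x,\infty)&=\ell(x+\eta,1/\eta)-\ell(x-\eta,1/\eta)
&&\text{if }x+\eta<1/\eta .
\end{align*}

\begin{definition}
Let $p=(x,y)$ with $-\infty<x<y\le\infty$. The \emph{multiplicity} $\mu(p)$
is the minimum of $\mu_\eta(p)$ over the allowed values of $\eta$. If
$\mu(p)>0$, then $p$ is a \emph{cornerpoint} of $\ell$, and it is always
counted $\mu(p)$ times. The \emph{persistence} of $p$ is $y-x$.
\end{definition}

Points are compared in the $\max$-norm, with the convention
$|\infty-\infty|=0$.

\begin{definition}
An \emph{$r$-matching} between $1$-dimensional size functions $\ell,\ell'$
is a partial bijection between their cornerpoints such that paired points
are at distance at most $r$, and unpaired points have persistence at most
$2r$. The \emph{matching distance} $d_{match}(\ell,\ell')$ is the infimum
of the numbers $r$ for which an $r$-matching exists.
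\end{definition}

\begin{oss}
This is the distance of \cite{dAFL}. There, countably many diagonal points
are added to both sides and bijections are used. A pair costs the smaller
of two numbers: its distance, and half its larger persistence. From a
bijection of cost at most $r$ we get an $r$-matching by keeping the pairs
of cornerpoints at distance at most $r$. Conversely, an $r$-matching
extends to such a bijection by pairing the remaining points arbitrarily.
\end{oss}

\section{Reduction to scalar measuring functions}\label{Reduction}

Following \cite{CFL}, call $\lb\in\R^k\times\R^k$ \emph{admissible} if
$\vec l$ is a Euclidean unit vector with positive entries and
$\sum_i b_i=0$. For such a pair set
$$
F^{\fr}_{\lb}=\max_{1\le i\le k}\frac{\varphi_i-b_i}{l_i}:\M\to\R .
$$

\begin{theorem}\label{reduction}
Every pair $\vec x\prec\vec y$ can be written in exactly one way as
$\vec x=s\vec l+\vec b$, $\vec y=t\vec l+\vec b$, with $\lb$ admissible and
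$s<t$. Moreover,
$$
\ell_{\fr}(s\vec l+\vec b,\,t\vec l+\vec b)=\ell_{F^{\fr}_{\lb}}(s,t).
$$
\end{theorem}

\begin{proof}
The conditions amount to $t-s=\|\vec y-\vec x\|_2$,
$\vec l=(\vec y-\vec x)/(t-s)$, $s=\sum_i x_i/\sum_i l_i$ and
$\vec b=\vec x-s\vec l$. The equality holds because
$\{\fr\preceq u\vec l+\vec b\}=\{F^{\fr}_{\lb}\le u\}$ for every real $u$.
\end{proof}

\section{Matching in the 1-dimensional case}\label{Matching}

In this section $f,g:\M\to\R$ are continuous and $\eps=\max_\M|f-g|$. We
begin by replacing $\M$ with a finite set.

\begin{lemma}\label{sample}
For every $\delta>0$ there is a finite set $V\subseteq\M$ such that,
whenever $t\ge s+\delta$, each component of $\{f\le t\}$ that meets
$\{f\le s\}$ contains a point of $V\cap\{f\le s\}$.
\end{lemma}

\begin{proof}
Each point has a connected open neighbourhood whose closure is mapped by
$f$ into an interval of length $\delta$. Cover $\M$ by finitely many of
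these closures, and let $V$ consist of a minimum point of $f$ on each of
them. Suppose that $f(P)\le s$ and that $P$ lies in the closure $K$. Then
$K$ is a connected subset of $\{f\le t\}$, and its minimum point lies in
$\{f\le s\}$.
\end{proof}

\begin{definition}
A finite list of points $(x_i,y_i)\in\R\times(\R\cup\{\infty\})$ is a
\emph{$\delta$-list} for $\ell$ if
$$
\ell(s,t)=\#\{i:x_i\le s,\ y_i>t\}\qquad\text{whenever }t\ge s+\delta .
$$
\end{definition}

The next result is the core of the paper.

\begin{prop}\label{lists}
For every $\delta>0$ there are $\delta$-lists $(x^f_i,y^f_i)_{i=1}^n$ for
$\ell_f$ and $(x^g_i,y^g_i)_{i=1}^n$ for $\ell_g$ such that
$|x^f_i-x^g_i|\le\eps$ and $|y^f_i-y^g_i|\le\eps$ for all $i$.
\end{prop}

\begin{proof}
Let $V=\{P_1,\dots,P_n\}$ be the union of the sets given by
Lemma~\ref{sample} for $f$ and for $g$, numbered so that
$f(P_1)\le\dots\le f(P_n)$. The words ``first'' and ``earlier'' always
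refer to this numbering.

For $h\in\{f,g\}$ and real $t$, let $\Pi^h_t$ be the partition of $V$ in
which two distinct points share a block exactly when they lie in one
component of $\{h\le t\}$. Put $\Pi^h_\infty=\{V\}$. By the choice of $V$,
for $t\ge s+\delta$ we have
\begin{equation}\label{blocks}
\ell_h(s,t)=\#\{\text{blocks of }\Pi^h_t\text{ that meet }\{h\le s\}\}.
\end{equation}
The partitions start from singletons and become coarser as $t$ grows. Any
two distinct points have a least level $c\le\infty$ at which they share a
block. Indeed, suppose that the infimum $c$ of these levels is finite, and
take the components of $\{h\le c+1/m\}$, $m=1,2,\dots$, that contain the
two points. A decreasing sequence of compact connected Hausdorff spaces
has connected intersection \cite[Theorem 28.2]{Wi}, and here the
intersection lies in $\{h\le c\}$.

\smallskip\noindent\emph{Ordinates.}
Put $y^h_1=\infty$. For $i\ge2$, let $y^h_i$ be the least level $t$ at
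which $P_i$ shares a block of $\Pi^h_t$ with an earlier point. Thus, for
real $t$,
\begin{equation}\label{first}
P_i\text{ is first in its block of }\Pi^h_t\iff y^h_i>t .
\end{equation}
The inclusions $\{f\le t\}\subseteq\{g\le t+\eps\}$ and
$\{g\le t\}\subseteq\{f\le t+\eps\}$ give $|y^f_i-y^g_i|\le\eps$.

\smallskip\noindent\emph{Abscissas.}
Split each change of $\Pi^g_t$, including a possible one at $t=\infty$,
into mergers of two blocks at a time. Then $\Pi^g_t$ is the result of
performing the mergers of level at most $t$. In each merger exactly one
point stops being first in its block, namely the later of the two first
points. This happens exactly once to each $P_i$ with $i\ge2$, and never to
$P_1$. So the mergers are indexed by $i=2,\dots,n$, and by (\ref{first})
merger $i$ has level $y^g_i$. Let $A_i$ and $B_i$ be the blocks that it
joins. Using these same blocks for $h=f$ and for $h=g$, put
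$$
x^h_1=\min_V h,\qquad
x^h_i=\max\Big\{\min_{A_i}h,\ \min_{B_i}h\Big\}\quad(i\ge2).
$$
Minima and maxima are $1$-Lipschitz, so $|x^f_i-x^g_i|\le\eps$. Also
$x^f_i=f(P_i)$, since $f$ attains its minimum on any block at the first
point.

\smallskip
It remains to evaluate (\ref{blocks}) for the two functions.

\smallskip\noindent\emph{For $f$, count first points.}
A block meets $\{f\le s\}$ exactly when its first point does. By
(\ref{first}), the number of such blocks of $\Pi^f_t$ is
$\#\{i:x^f_i\le s,\ y^f_i>t\}$.

\smallskip\noindent\emph{For $g$, count mergers.}
Start from the single block $V$, which meets $\{g\le s\}$ exactly when
$x^g_1\le s$. Reach $\Pi^g_t$ by undoing, in reverse order, the mergers
with $y^g_i>t$. Undoing merger $i$ raises the number of blocks meeting
$\{g\le s\}$ by one if both $A_i$ and $B_i$ meet this set, that is, if
$x^g_i\le s$. Otherwise the number is unchanged. The final number is
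therefore $\#\{i:x^g_i\le s,\ y^g_i>t\}$.
\end{proof}

In particular, taking $g=f$, every $1$-dimensional size function has a
$\delta$-list for every $\delta>0$. Its cornerpoints can be read from
these lists.

\begin{lemma}\label{read}
If $p=(x,y)$ has persistence greater than $\delta$, then $\mu(p)$ is the
number of times $p$ occurs in any $\delta$-list for $\ell$.
\end{lemma}

\begin{proof}
Let $R_\eta=(x-\eta,x+\eta]\times(y-\eta,y+\eta]$, with second factor
$(1/\eta,\infty]$ if $y=\infty$. By inclusion--exclusion, $\mu_\eta(p)$ is
the number of entries in $R_\eta$ of any list that is valid at the
arguments of $\ell$ occurring in $\mu_\eta(p)$. A sufficiently fine list
is valid for any two given values of $\eta$, and the sets $R_\eta$ are
nested. Hence $\mu_\eta(p)$ is nondecreasing in $\eta$. For all small
$\eta$ the given $\delta$-list is valid, and its entries in $R_\eta$ are
just the copies of $p$.
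\end{proof}

\begin{theorem}\label{onedim}
$d_{match}(\ell_f,\ell_g)\le\max_\M|f-g|$.
\end{theorem}

\begin{proof}
Take the lists of Proposition~\ref{lists}. By Lemma~\ref{read}, their
entries of persistence greater than $\delta$ are exactly the cornerpoints
of persistence greater than $\delta$. Pair the two $i$-th entries whenever
both are of this kind. An unpaired cornerpoint either has persistence at
most $\delta$, or is within $\eps$ of an entry that does. In both cases
its persistence is at most $\delta+2\eps$. This is an
$(\eps+\delta/2)$-matching, and $\delta>0$ is arbitrary.
\end{proof}

\section{Stability and lower bounds in dimension k}\label{Lowb}

Theorem~\ref{onedim} requires only continuity, so it applies on every leaf
of the foliation.

\begin{prop}\label{leaf}
Let $(\M,\fr)$ and $(\M,\vec\chi)$ be size pairs with
$\max_\M\|\fr-\vec\chi\|_\infty\le\eps$. For every admissible $\lb$,
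$$
d_{match}\Big(\ell_{F^{\fr}_{\lb}},\ell_{F^{\vec\chi}_{\lb}}\Big)
\le\frac{\eps}{\min_i l_i}.
$$
\end{prop}

\begin{proof}
We have $|F^{\fr}_{\lb}-F^{\vec\chi}_{\lb}|\le\max_i|\varphi_i-\chi_i|/l_i
\le\eps/\min_i l_i$. Apply Theorem~\ref{onedim}.
\end{proof}

\begin{oss}
Since $\fr$ is bounded, $F^{\fr}_{\lb}$ depends continuously on $\lb$ in
the uniform norm. So Theorem~\ref{onedim} also gives stability under small
changes of the leaf.
\end{oss}

\begin{definition}[\cite{CFL}]
The \emph{multidimensional matching distance} between the size functions
of $(\M,\fr)$ and $(\N,\vec\psi)$ is
$$
D_{match}(\ell_{\fr},\ell_{\vec\psi})=\sup_{\lb\text{ admissible}}\
\min_i l_i\cdot
d_{match}\Big(\ell_{F^{\fr}_{\lb}},\ell_{F^{\vec\psi}_{\lb}}\Big).
$$
\end{definition}

\begin{theorem}\label{lowbound}
If $\M$ and $\N$ are homeomorphic, then
$$
D_{match}(\ell_{\fr},\ell_{\vec\psi})\le d((\M,\fr),(\N,\vec\psi)).
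$$
\end{theorem}

\begin{proof}
For a homeomorphism $\theta:\M\to\N$, the functions $F^{\vec\psi}_{\lb}$
and $F^{\vec\psi\circ\theta}_{\lb}=F^{\vec\psi}_{\lb}\circ\theta$ have the
same size function. Proposition~\ref{leaf} with
$\vec\chi=\vec\psi\circ\theta$ then bounds $D_{match}$ by
$\max_\M\|\fr-\vec\psi\circ\theta\|_\infty$. Take the infimum over
$\theta$.
\end{proof}

Finally we check that comparing the leaves loses no information. Here the
spaces need not be homeomorphic.

\begin{cor}\label{complete}
$D_{match}$ is an extended distance between size functions. In particular,
$\ell_{\fr}\equiv\ell_{\vec\psi}$ if and only if the matching distance
vanishes on every leaf.
\end{cor}

\begin{proof}
By Theorem~\ref{reduction} it suffices to show that $d_{match}$ is an
extended distance. It is symmetric and vanishes on equal size functions.
The composite of an $r$-matching and an $r'$-matching is an
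$(r+r')$-matching, which gives the triangle inequality.

Suppose $d_{match}(\ell,\ell')=0$ and fix $s<t$. By Lemma~\ref{read} with
$\delta=t-s$, the value $\ell(s,t)$ is the number of cornerpoints of $\ell$
with $x\le s$ and $y>t$, and likewise for $\ell'$. For small $r>0$, these
finitely many cornerpoints of $\ell$ satisfy $y>t+r$ and $y-x>2r$. An
$r$-matching must pair them with cornerpoints of $\ell'$ having $x\le s+r$
and $y>t$. Thus $\ell(s,t)\le\ell'(s+r,t)$. A $\frac{t-s}{2}$-list for
$\ell'$ shows that the right side equals $\ell'(s,t)$ for small $r$.
Exchanging $\ell$ and $\ell'$ gives equality.
\end{proof}

\section{An example}\label{Example}

Let $\M=[0,4]$, and let $f$ and $g$ be linear between consecutive
integers, with the following values.
$$
\begin{array}{c|ccccc}
 &0&1&2&3&4\\ \hline
f&0&20&4&10&5\\
g&1&19&5&11&4
\end{array}
$$
Here $\eps=1$. For every $\delta$ we may take for $V$ the three local
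minima $P_1=0$, $P_2=2$, $P_3=4$. Under $g$, the blocks $\{P_2\}$ and
$\{P_3\}$ merge at level $11$, and this merger has index $3$. The blocks
$\{P_1\}$ and $\{P_2,P_3\}$ merge at level $19$, with index $2$. The
resulting pairs, for $i=1,2,3$, are
$$
(0,\infty)\leftrightarrow(1,\infty),\qquad
(4,20)\leftrightarrow(4,19),\qquad
(5,10)\leftrightarrow(5,11).
$$
The component born at $P_2$ gives the cornerpoint $(4,20)$ for $f$, but
$(5,11)$ for $g$. So pairing cornerpoints by their place of birth fails.
The formula for $x^g_i$ avoids this problem because it does not record
where the minima are attained.

\section{Links with earlier proofs of stability}\label{Links}

The proof of (\ref{scalar}) in \cite{dAFL} starts from the structure
theory of cornerpoints \cite{FrLa} and proves a local stability statement.
It follows the cornerpoints along the segment from $f$ to $g$, constructs
an injection in each direction, and concludes by the Cantor--Bernstein
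theorem. None of these steps is needed above. The representation of a size
function by its cornerpoints is a by-product of Proposition~\ref{lists}
and Lemma~\ref{read}.

The most elementary earlier argument that we know is that of Skraba and
Turner \cite{ST}, related to the vineyards of \cite{CEM}. It treats finite
simplicial complexes, so a step like Lemma~\ref{sample} would still be
needed to reach Theorem~\ref{onedim}. It uses the persistence algorithm
and the independence of the diagram from tie-breaking. It cuts the segment
from $f$ to $g$ wherever two simplices change order, and adds the
estimates by the triangle inequality. Proposition~\ref{lists} replaces all
this by one ordering and one sequence of mergers, with ties broken
arbitrarily.

The algebraic proofs need no interpolation. They start from interval
decompositions and use induced matchings \cite{BL}, Hall's theorem
\cite{Bj}, or matrix reduction \cite{Moy}. For merely continuous functions
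the modules need not be pointwise finite dimensional, and a further step,
such as the approximation arguments of \cite{BL,Moy}, is required. The
construction of Bauer and Lesnick is the closest to ours. They factor a
morphism through its image and compose two matchings, one preserving
births and the other preserving deaths. In our proof the mixed list
$(x^f_i,y^g_i)$ plays the role of that image, and it is given by a
formula.

Several ingredients are well known. Each of the two counts in
Proposition~\ref{lists} is a form of the elder rule \cite{ELZ,Cu}; the
description by the earliest merger with an earlier point is stated, for
instance, in \cite{BG}. Comparing the merging levels of a common set of
labelled points is standard for merge trees \cite{GMOTWW}. Computing size
functions from finite samples goes back to Frosini \cite{Fr}, and the
limit argument for components appears in \cite{CFL,dAFL}. What we have not
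found in the literature is the use of one count for $f$ and the other for
$g$, with common indices, as a proof of stability.

\section{Conclusions and future work}\label{Conclusions}

The reduction and stability theorems of \cite{CFL} follow, with their
original hypotheses and constants, from a finite cover and two counts of
the blocks of a partition. We have not revisited the separate theorem of
\cite{CFL} on vineyards, which plays no part in stability.

The argument is specific to connected components, which are all that size
functions record. The proofs in \cite{ST,BL,Bj,Moy} also apply to higher
homology, and we claim no simplification there. It would be interesting to
know whether an equally direct formula for the matching exists in higher
degrees.

\end{document}
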